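# A short proof of the regularity theorem for the parabolic two-phase membrane problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shahgholian, Uraltseva and Weiss proved that near a branch point the two free boundaries of the parabolic two-phase membrane problem are Lipschitz graphs, continuously differentiable in space, with uniform estimates. We give a short proof of the full theorem, including uniformity and optimality. We quote only textbook facts about the linear heat equation, Sobolev functions and Hermite polynomials.

## 1. Introduction

Write $z=(t,x)$, $x=(x',x_n)$, $H=\Delta-\partial_t$ and $s^\pm=\max(\pm s,0)$. Let $Q_r(z)=(t-r^2,t+r^2)\times B_r(x)$ and $Q_r=Q_r(0)$. The symbol $\nabla$ denotes the spatial gradient, and $\operatorname{pardist}(0,E)=\inf_{(t,x)\in E}(|x|^2+|t|)^{1/2}$. We consider distributional solutions of
$$Hu=\lambda_+\chi_{\{u>0\}}-\lambda_-\chi_{\{u<0\}}. \tag{1}$$

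**Theorem** (Shahgholian–Uraltseva–Weiss [15]). *For every $n$ and $M\ge1$ there are $\sigma,r_0>0$ and a modulus of continuity $\omega$ with the following property. Let $u$ solve (1) in $Q_1$, where $|u|\le M$, $\lambda_\pm\ge 1/M$, and $\lambda_\pm$ are $M$-Lipschitz in $(t,x)$. Suppose that*
$$u(0)=0,\qquad |\nabla u(0)|\le\sigma,\qquad \operatorname{pardist}(0,\{u>0\})\le\sigma,\qquad \operatorname{pardist}(0,\{u<0\})\le\sigma. \tag{2}$$
*Then, after a rotation in space, $\partial\{u>0\}$ and $\partial\{u<0\}$ coincide in $Q_{r_0}$ with graphs $x_n=f_+(t,x')$ and $x_n=f_-(t,x')$. The functions $f_\pm$ are differentiable in $x'$, and*
$$|f_\pm(t,x')-f_\pm(s,y')|\le |x'-y'|+|t-s|/r_0,$$
$$|\nabla' f_\pm(t,x')-\nabla' f_\pm(s,y')|\le\omega\big(|x'-y'|+|t-s|^{1/2}\big).$$
*In general $f_\pm$ are not differentiable in $t$, even when $\lambda_\pm\equiv1$.*

Condition (2) holds in particular if the origin is a *branch point*, that is, a point of $\partial\{u>0\}\cap\partial\{u<0\}\cap\{\nabla u=0\}$.

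### Earlier work

The elliptic theorem is due to Shahgholian and Weiss [16] in the plane, and to Shahgholian, Uraltseva and Weiss [14] in all dimensions; see also the book [13]. In the elliptic case, Lindgren, Shahgholian and Edquist [12] treated coefficients that are less than Lipschitz. Indrei, Minne and Nurbekyan [9] proved $C^{1,1}$ bounds for the elliptic solution without the Alt–Caffarelli–Friedman formula.

The only proof of the parabolic theorem known to me is that of [15].

### What is new

The statement is that of [15], and the contribution is the proof. The table shows what has been removed.

| Used in [15] | Used here |
|---|---|
| Bounds for $\partial_tu$ and $D^2u$, using the Edquist–Petrosyan almost monotonicity formula [7] | Not needed: the energy inequality bounds the blow-up (Lemma 4) |
| The Caffarelli–Kenig formula [5] with its equality case, an ODE analysis, and the one-phase classification of [6] | The Gaussian Poincaré inequality (Lemma 3) |
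| Classification of global solutions, and flatness at all small scales | Not needed: one flat scale suffices (Lemma 5) |
| The von Mises transform, continuity of $\partial_tu$, and two stages of directional monotonicity | One argument with finite differences (Lemma 2) |
| The one-phase free boundary regularity theorem of [6] | Not needed: one-phase points and branch points are treated together |

Several ideas are borrowed:

- Deducing monotonicity from flatness goes back to Caffarelli (see [4]). The two-phase quantity $\partial_\xi u-\varepsilon|u|$ is from [14, 15].
- The energy in Lemma 4 is that of Weiss [17], written in the variables of Giga and Kohn [8]. It is the only monotonicity formula used, and we derive it.
- Separating off the quadratic part of a rescaled solution is in the spirit of [1, 9].
- The example in Section 7 is an explicit form of the construction in [15], which reflects a one-phase example from [2].

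## 2. Preliminaries

We use four standard facts. See [10, 11] for the parabolic theory and [3] for (F4). We call $g$ *subcaloric* if $Hg\ge0$ in distributions, and we write $\Gamma(t,x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$.

**(F1) Interior estimates.** Let $2\le p<\infty$. If $w\in L^2_{\rm loc}$ and $Hw\in L^p_{\rm loc}$, then $w\in W^{2,1}_{p,\rm loc}$. For $Q'\Subset Q$,
$$\|w\|_{W^{2,1}_p(Q')}\le C\big(\|w\|_{L^p(Q)}+\|Hw\|_{L^p(Q)}\big).$$
For $p>n+2$ this controls Hölder norms of $w$ and $\nabla w$.

**(F2) Level sets and Kato's inequality.** If $w\in W^{2,1}_{2,\rm loc}$, then $\partial_tw$, $\nabla w$ and $D^2w$ vanish a.e. on $\{w=0\}$. Moreover $H(w^+)\ge\chi_{\{w>0\}}Hw$ in distributions, and hence $H|w|\ge\operatorname{sgn}(w)Hw$.

**(F3) Subsolutions.** If $g$ is continuous and is subcaloric in $\{g>0\}$, then $g^+$ is subcaloric. It satisfies the maximum principle and
$$\sup_{Q_{r/2}(z)}g^+\le C_nr^{-n-2}\int_{Q_r(z)}g^+.$$
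In a strip $[t_0,t_1]\times\mathbb R^n$, the comparison principle for $H$ holds for continuous functions of polynomial growth.

**(F4) Hermite expansion.** Let $d\gamma=\Gamma(1,y)\,dy$. From now on $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\gamma)$. The operator
$$A=-\Delta+\tfrac12y\cdot\nabla$$
is self-adjoint with domain $W^{2,2}(\gamma)$ and quadratic form $\|\nabla g\|^2$. We have $L^2(\gamma)=\bigoplus_{k\ge0}\mathcal H_k$, where $\mathcal H_k$ is the finite-dimensional space of Hermite polynomials of degree $k$, and $A=k/2$ on $\mathcal H_k$. The components $g_k$ of a function $g\in W^{1,2}(\gamma)$ satisfy
$$\|\nabla g\|^2=\sum_k\frac k2\|g_k\|^2,\qquad g_0=\int g\,d\gamma,\qquad g_1=y\cdot\int\nabla g\,d\gamma .$$
Finally, $\mathcal H_2=\{y\cdot By-2\operatorname{tr}B:\ B\text{ symmetric}\}$.

The first lemma is the usual nondegeneracy estimate, in integral form.

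**Lemma 1.** *Let $g$ be continuous near $\overline{Q_r(z)}$, with $Hg\ge\kappa>0$ in $\{g>0\}$. If $z\in\overline{\{g>0\}}$, then*
$$\int_{Q_r(z)}g^+\ge c_n\kappa r^{n+4}.$$

*Proof.* By continuity and translation we may assume $g(z)>0$ and $z=0$. Put
$$\phi=g-\frac{\kappa}{2n+1}(|x|^2-t).$$
In $P=(-r^2/4,0)\times B_{r/2}$ we have $\phi\le g$, so $\phi^+$ is subcaloric there. Since $\phi(0)>0$, the function $\phi$ is positive somewhere on the parabolic boundary of $P$, where $|x|^2-t\ge r^2/4$. Thus $\sup_{Q_{r/2}}g\ge\kappa r^2/(8n+4)$. Now apply the estimate in (F3). ∎

Given constants $\mu_\pm>0$, define the nondecreasing function
$$\beta(s)=\mu_+\chi_{\{s>0\}}-\mu_-\chi_{\{s<0\}}.$$
A *profile* with axis $\nu$, where $|\nu|=1$, is a function
$$h(x)=\frac a2\big((x\cdot\nu)^+\big)^2-\frac b2\big((x\cdot\nu)^-\big)^2,\qquad a\in\{0,\mu_+\},\quad b\in\{0,\mu_-\}.$$
Every profile satisfies $Hh=\beta(h)$. The one-phase half-space solutions and the zero function count as profiles.

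## 3. Flat solutions are monotone

We say that $u$ is *nondecreasing along* $\xi\in\mathbb R^{1+n}$ in a convex set if $u(z+s\xi)\ge u(z)$ whenever $s\ge0$ and both points lie in that set.

**Lemma 2.** *Let $u_j$ solve (1) in $Q_1$, with coefficients that converge uniformly to constants $\mu_\pm>0$ and have Lipschitz constants at most $L_j\to0$. Suppose that $u_j\to h$ locally uniformly, where $h$ is a profile with axis $\nu$. Let $0<\varepsilon<1$. Then, for all large $j$, the function $u_j$ is nondecreasing in $Q_{1/4}$ along every $\xi=(\alpha,e)\in\mathbb R\times\mathbb R^n$ with $e\cdot\nu\ge\varepsilon|\xi|$.*

*Proof.* Let $G_j$ be the right-hand side of (1) for $u_j$. Let $\mu>0$ be a lower bound for the coefficients for large $j$. Normalize $|\xi|=1$.

Where $h\neq0$, clearly $G_j\to\beta(h)$. At an interior point $z$ of $\{h=0\}$, Lemma 1 applied to $\pm u_j$ gives $u_j(z)=0$, and so $G_j(z)=0$, for large $j$. Thus $G_j\to\beta(h)$ boundedly and a.e. By (F1), $u_j\to h$ in $W^{2,1}_2(Q_{1/2})$. Since $\partial_\xi h\ge\varepsilon|h|$ in $Q_1$, it follows that
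$$\int_{Q_{1/2}}\big(\varepsilon|u_j|-\partial_\xi u_j\big)^+\longrightarrow0\qquad\text{uniformly in }\xi. \tag{3}$$

Put $\kappa=\varepsilon\mu/2$. Fix $j$ so large that $L_j\le\kappa$ and the integrals in (3) are less than $c_n\kappa4^{-n-4}$, and drop the index $j$. For $0<s<1/4$ consider the continuous function
$$g_s(z)=\frac{u(z)-u(z+s\xi)}{s}+\varepsilon|u(z)|,\qquad z\in Q_{3/4}.$$
By (F2),
$$Hg_s\ge\frac{G(z)-G(z+s\xi)}{s}+\varepsilon|G(z)|. \tag{4}$$

Suppose that $g_s(z)>0$. Then $u(z+s\xi)<u(z)+\varepsilon s|u(z)|$, and the right-hand side has the same sign as $u(z)$. This leaves two cases.

- If $\operatorname{sgn}u(z+s\xi)<\operatorname{sgn}u(z)$, the right-hand side of (4) is at least $\mu/s$.
- If $u(z+s\xi)$ and $u(z)$ have the same nonzero sign, it is at least $-L_j+\varepsilon\mu$.

Hence $Hg_s\ge\kappa$ in $\{g_s>0\}$.

As $s\to0$, we have $g_s\to\varepsilon|u|-\partial_\xi u$ in $L^1(Q_{1/2})$. So $\int_{Q_{1/2}}g_s^+<c_n\kappa4^{-n-4}$ for small $s$, and Lemma 1 with $r=1/4$ forces $g_s\le0$ in $Q_{1/4}$. Letting $s\to0$ gives $\partial_\xi u\ge\varepsilon|u|\ge0$ a.e. in $Q_{1/4}$. ∎

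## 4. Self-similar solutions

**Lemma 3.** *Let $V\in W^{2,2}(\gamma)$ solve $V-AV=\beta(V)$. Then $V$ is either a profile or a nonzero even polynomial that does not change sign.*

*Proof.* The function $v(t,x)=-tV(x/\sqrt{-t})$ solves $Hv=\beta(v)$ for $t<0$. In particular $V$ is continuous, by (F1). We first show that the derivatives of $v$ in $n$ independent directions are caloric.

Since $\beta$ is nondecreasing, (F2) shows that $|v(\cdot+s\xi)-v|$ is subcaloric. Dividing by $s$ and letting $s\downarrow0$, we find that $|\partial_\xi v|$ is subcaloric for every $\xi\in\mathbb R^{1+n}$.

With $y=x/\sqrt{-t}$ and $e\in\mathbb R^n$, we have $\partial_ev=\sqrt{-t}\,\partial_eV(y)$ and $\partial_tv=m(y)$, where
$$m=\tfrac12y\cdot\nabla V-V=\Delta V-\beta(V).$$
Both $m$ and $\partial_eV$ belong to $W^{1,2}_{\rm loc}\cap L^2(\gamma)$. The identity $H[(-t)^\theta g(y)]=(-t)^{\theta-1}(\theta-A)g$ now gives
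$$A|g|\le\theta|g|\qquad\text{for }(g,\theta)=(m,0)\text{ and }(g,\theta)=(\partial_eV,\tfrac12).$$
Test this against $\eta^2|g|\,d\gamma$, where $\eta$ is a cutoff function. The result is $\|\nabla(\eta g)\|^2\le\theta\|\eta g\|^2+\|g\nabla\eta\|^2$. Letting $\eta\uparrow1$ with $\sup|\nabla\eta|\to0$, we obtain
$$\|\nabla g\|^2\le\theta\|g\|^2. \tag{5}$$

Thus $m$ is constant. Next, rotate so that $\int\nabla V\,d\gamma$ is a multiple of $e_n$. For $i<n$ the function $g=\partial_iV$ has $g_0=0$, so (5) reads $\sum_{k\ge1}(k-1)\|g_k\|^2\le0$. Hence $\partial_iV\in\mathcal H_1$ is linear. (This is the equality case of the Gaussian Poincaré inequality.)

It follows that $\partial_tv,\partial_1v,\dots,\partial_{n-1}v$ are caloric. So $\beta(v)=Hv$ depends only on $x_n$. It is also invariant under parabolic dilations. Therefore
$$\beta(V)=c_\pm\quad\text{a.e. in }\{\pm y_n>0\},$$
with constants $c_\pm\in\{\mu_+,0,-\mu_-\}$. Reflecting if necessary, assume $c_+\ge c_-$.

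If $c_+=c_-$, then $V$ does not change sign and $V-c_+\in\ker(1-A)=\mathcal H_2$. So $V$ is an even polynomial. If it is zero, it is a profile.

If $c_+>c_-$, then $c_+\ge0\ge c_-$. Hence $y_nV\ge0$ everywhere, and $V=0$ on $\{y_n=0\}$. The profile $h=\frac12c_+(y_n^+)^2+\frac12c_-(y_n^-)^2$ satisfies $h-Ah=\Delta h=\beta(V)$. Therefore
$$V-h=y\cdot By-2\operatorname{tr}B$$
for some symmetric $B$. This polynomial vanishes on $\{y_n=0\}$, so $\operatorname{tr}B=0$ and $B_{ij}=0$ for $i,j<n$. Then $B_{nn}=0$ as well. Thus $V=h+y_n\ell(y')$ with $\ell$ linear. Dividing $y_nV\ge0$ by $y_n^2$ and letting $y_n\to0$ gives $\ell\ge0$. So $\ell=0$ and $V=h$. ∎

## 5. One flat scale

For $z=(t_0,x_0)$ put $u_{z,r}(t,x)=r^{-2}u(t_0+r^2t,x_0+rx)$.

**Lemma 4.** *Let $u$ solve (1) near $z$, with positive Lipschitz coefficients, and let $u(z)=0$ and $\nabla u(z)=0$. Assume one of the following:*

*(i) $z\in\overline{\{u>0\}}\cap\overline{\{u<0\}}$;*

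*(ii) near $z$, the function $u$ is nondecreasing along all vectors in a neighborhood of $(0,e_n)$ in $\mathbb R^{1+n}$.*

*Then, for some $r_j\to0$, the functions $u_{z,r_j}$ converge locally uniformly in $Q_1$ to a profile with $\mu_\pm=\lambda_\pm(z)$.*

*Proof.* After a translation and a dilation, $z=0$ and $u$ is a solution in $Q_2$. Let $w=\zeta(x)u$, where $\zeta\in C_c^\infty(B_1)$ equals $1$ on $B_{1/2}$. On $[-1,1]\times\mathbb R^n$ the functions $w$, $\nabla w$ and $Hw$ are bounded, and $|Hw-\beta(w)|\le C(|x|+|t|)$. In this proof constants may depend on $u$ and $\lambda_\pm$. For $r\le1$, the rescaling $w_r=w_{0,r}$ therefore satisfies
$$|Hw_r-\beta(w_r)|\le Cr(1+|x|)\qquad\text{in }(-1,1)\times\mathbb R^n. \tag{6}$$
For $\tau\ge0$ define
$$U(\tau,y)=e^{\tau}w(-e^{-\tau},e^{-\tau/2}y),$$
so that $U(\tau)=w_r(-1,\cdot)$ with $r=e^{-\tau/2}$. Then
$$U_\tau+AU-U+\beta(U)=R,\qquad \|R(\tau)\|\le Ce^{-\tau/2}, \tag{7}$$
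where $R$ is $\beta(w)-Hw$ in the new variables.

*Step 1: the Hermite components $U_0$ and $U_1$ are bounded.* By (7), $U_k'=(1-\frac k2)U_k+O(1)$. Hence
$$(e^{-\tau}U_0)'=O(e^{-\tau}),\qquad (e^{-\tau/2}U_1)'=O(e^{-\tau/2}).$$
By (F4) and dominated convergence, $e^{-\tau}U_0\to w(0)=0$ and $e^{-\tau/2}U_1\to y\cdot\nabla w(0)=0$ as $\tau\to\infty$. Integrating from $\tau$ to $\infty$ gives $\|U_0\|+\|U_1\|\le C$.

*Step 2: the energy bounds the other components.* Let $F(s)=\mu_+s^++\mu_-s^-$ and
$$E(\tau)=\tfrac12\|\nabla U\|^2-\tfrac12\|U\|^2+\int F(U)\,d\gamma=\sum_k\frac{k-2}4\|U_k\|^2+\int F(U)\,d\gamma .$$
On bounded $\tau$-intervals, $U$ lies in $W^{2,1}_2$ and has bounded support. So $E$ is locally absolutely continuous, and by (7)
$$E'=\langle AU-U+\beta(U),U_\tau\rangle=\langle R-U_\tau,U_\tau\rangle\le\tfrac12\|R\|^2-\tfrac12\|U_\tau\|^2 .$$
The only negative terms in $E$ are those with $k=0,1$, and they are bounded by Step 1. Hence, for every $T\ge0$,
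$$\sum_{k\ne2}\|U_k(T)\|^2+\int|U(T)|\,d\gamma+\int_0^T\|U_\tau\|^2\,d\tau\le C. \tag{8}$$
The first two terms bound $U_2$ in $L^1(\gamma)$. Since $\mathcal H_2$ is finite-dimensional, $U_2$ is bounded in $L^2(\gamma)$ too. Thus $\|U\|\le C$.

*Step 3: a limit of time slices.* By (8) there are $\tau_j\to\infty$ at which (7) holds and $\|U_\tau(\tau_j)\|\to0$. Then $\|AU(\tau_j)\|$ is bounded. By (F4), a subsequence of $U(\tau_j)$ converges in $L^2(\gamma)$ and a.e. to some $V\in W^{2,2}(\gamma)$. By (7), $\beta(U(\tau_j))\rightharpoonup V-AV$ weakly.

On $\{V\ne0\}$ we have $\beta(U(\tau_j))\to\beta(V)$ a.e. On $\{V=0\}$ we have $V-AV=0$ a.e., by (F2). So $V-AV=\beta(V)$, and Lemma 3 applies to $V$. Put $r_j=e^{-\tau_j/2}$.

*Step 4: from a time slice to the cylinder.* Let $h$ be any profile, and let $g$ be $(w_r-h)^+$ or $(w_r-h)^-$. By (6), (F2) and the monotonicity of $\beta$, we have $Hg\ge-Cr(1+|x|)$. Comparison with the solution of the Cauchy problem gives, for $|t|<1$,
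$$g(t,x)\le\int\Gamma(t+1,x-y)\,g(-1,y)\,dy+Cr(1+|x|).$$
The integral $\int\Gamma(t+1,x-y)^2\,\Gamma(1,y)^{-1}dy$ is locally bounded in $Q_1$, because $0<t+1<2$ there. By the Cauchy–Schwarz inequality, for each $Q'\Subset Q_1$,
$$\sup_{Q'}\,(w_{r_j}-h)^\pm\le C_{Q'}\big(\|(U(\tau_j)-h)^\pm\|+r_j\big). \tag{9}$$
Since $w_r=u_{0,r}$ in $Q_1$ for $r\le1/2$, the lemma follows from (9) if $V$ is a profile.

*Step 5: $V$ is a profile.* Otherwise $V$ is a nonzero even polynomial of one sign.

In case (i), suppose that $V\ge0$; the other sign is symmetric. Then (9) with $h=0$ gives $(u_{0,r_j})^-\to0$ uniformly in $Q_{1/2}$. This contradicts Lemma 1 for $-u_{0,r_j}$.

In case (ii), $u$ is nondecreasing along $(\pm r,y)$ for $y$ near $e_n$ and $r$ small. Hence
$$u(-r^2,-ry)\le u(0)=0\le u(-r^2,ry).$$
In the limit, $V(-y)\le0\le V(y)$ for $y$ near $e_n$. An even polynomial with this property vanishes on an open set, so $V\equiv0$. This is again a contradiction. ∎

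Let $\mathcal S$ be the class of solutions of (1) in $Q_1$ with $|u|\le M$ and with $M$-Lipschitz coefficients satisfying $1/M\le\lambda_\pm\le M$. Convergence in $\mathcal S$ means locally uniform convergence of $u$, $\nabla u$ and $\lambda_\pm$.

The class $\mathcal S$ is sequentially compact. Indeed, (F1) and the Arzelà–Ascoli theorem give convergent subsequences. The limit $u$ has bounded $Hu$. It satisfies (1) on $\{u\neq0\}$ by uniform convergence, and a.e. on $\{u=0\}$ by (F2).

Call $u$ **$(\varepsilon,\rho)$-monotone at $z$** if there is a unit vector $\nu$ such that $u$ is nondecreasing in $Q_\rho(z)$ along every $(\alpha,e)$ with
$$e\cdot\nu\ge\varepsilon\big(|e|+|\alpha|/\rho\big).$$
The next lemma is the source of the uniform constants in the theorem.

**Lemma 5.** *Let $u_k\to u$ in $\mathcal S$ and $z_k\to z\in Q_1$, where $u$ satisfies the hypotheses of Lemma 4 at $z$. Let $0<\varepsilon<1$. Then $u_k$ is $(\varepsilon,1/k)$-monotone at $z_k$ for infinitely many $k$.*

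*Proof.* By Lemma 4, $u_{z,r_j}\to h$ for a profile $h$ with some axis $\nu$. Choose an increasing sequence $k_j\ge4/r_j$ such that $v_j=(u_{k_j})_{z_{k_j},r_j}$ satisfies $|v_j-u_{z,r_j}|\le1/j$ in $Q_1$. Then $v_j\to h$ locally uniformly. The coefficients of $v_j$ tend to $\lambda_\pm(z)$ and are $Mr_j$-Lipschitz.

Apply Lemma 2 and scale back. For large $j$, the function $u_{k_j}$ is nondecreasing in $Q_{r_j/4}(z_{k_j})$ along every $(\alpha,e)$ with $e\cdot\nu\ge\varepsilon(|e|+|\alpha|/r_j)$. Since $1/k_j\le r_j/4$, the lemma follows. ∎

## 6. Proof of the regularity statement

We will choose $\sigma\le1/8$, so that (2) provides points of both phases in $Q_{1/4}$. Lemma 1 at these points, with $r=1/2$, gives $\inf\lambda_\pm\le C_nM$. The Lipschitz bound then controls $\sup\lambda_\pm$. After multiplying $M$ by a dimensional constant, we may therefore assume $u\in\mathcal S$.

**Step 1: a cone of monotonicity.** *There is $\rho=\rho(n,M)\le1/2$ such that every $u\in\mathcal S$ satisfying (2) with $\sigma\le\rho$ is $(\frac12,\rho)$-monotone at $0$.*

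Otherwise, for each $k\ge2$ there is $u_k\in\mathcal S$ that satisfies (2) with $\sigma=1/k$ and is not $(\frac12,\frac1k)$-monotone at $0$. Along a subsequence, for which we keep the original indices, $u_k\to u$ in $\mathcal S$. Clearly $u(0)=0$ and $\nabla u(0)=0$.

Apply Lemma 1 at points $z_k^\pm\to0$ where $\pm u_k>0$. In the limit, $\int_{Q_r}u^\pm\ge c_nr^{n+4}/M$ for all small $r$. So condition (i) of Lemma 4 holds at $0$, and Lemma 5 gives a contradiction.

**Step 2: Lipschitz graphs.** Set $\sigma=\rho/100$ and $r_0=\rho/8$. Let $u\in\mathcal S$ satisfy (2), and rotate so that the vector $\nu$ from Step 1 is $e_n$. Write points as $(q,x_n)$ with $q=(t,x')$, and put $N(q)=|x'|+|t|/\rho$. By Step 1, $u$ is nondecreasing in $Q_\rho$ along every vector of the cone
$$K=\{(q,x_n):x_n\ge N(q)\}.$$

Let $D=\{(t,x'):|t|<r_0^2,\ |x'|<r_0\}$, so that $N\le9\rho/64$ on $D$. By (2) there are points $z^\pm=(q^\pm,x_n^\pm)\in Q_{2\sigma}$ with $\pm u(z^\pm)>0$. They satisfy $N(q^\pm)+|x_n^\pm|\le\rho/20$. Hence, for $q\in D$, both $(q,\rho/4)-z^+$ and $z^--(q,-\rho/4)$ lie in $K$. Consequently
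$$u(q,-\rho/4)<0<u(q,\rho/4).$$
The zero set of the nondecreasing function $u(q,\cdot)$ on $[-\rho/4,\rho/4]$ is therefore an interval $[f_-(q),f_+(q)]$. Above this interval $u>0$, and below it $u<0$. Both graphs lie in $Q_{\rho/2}$.

Let $f$ be either $f_+$ or $f_-$. We will use the following observation twice.

> **(∗)** Let $z_1,z_2$ be points of the graph of $f$ in an open convex set $O$. Then $u$ cannot be nondecreasing in $O$ along $z_2-z_1-s(0,e_n)$ for all small $s>0$.

Indeed, for $f_+$ this would give $0=u(z_2)\ge u(z_1+s(0,e_n))>0$. For $f_-$ it would give $0>u(z_2-s(0,e_n))\ge u(z_1)=0$.

By (∗), no chord of the graph points into the interior of $K$. That is,
$$|f(q_1)-f(q_2)|\le N(q_1-q_2). \tag{10}$$
This gives the stated Lipschitz bound. Since $f_\pm$ are continuous, their graphs coincide with $\partial\{\pm u>0\}$ in $Q_{r_0}$.

**Step 3: wide cones at a uniform scale.** *For every $\varepsilon\in(0,\frac14]$ there is $\delta=\delta(\varepsilon,n,M)\le\rho/2$ with the following property. Let $u\in\mathcal S$ be nondecreasing along $K$ in $Q_\rho$, and let $z\in Q_{\rho/2}$ be a zero of $u$. Then there is a unit vector $\nu$ such that*
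$$\partial_eu\ge0\ \text{ in }Q_\delta(z)\qquad\text{for all }e\in\mathbb R^n\text{ with }e\cdot\nu\ge\varepsilon|e|. \tag{11}$$

Otherwise there are counterexamples $u_k,z_k$ for $\delta=1/k$. Along a subsequence, $u_k\to u$ in $\mathcal S$ and $z_k\to z\in Q_\rho$. Then $u(z)=0$, and $u$ is nondecreasing along $K$ in $Q_\rho$.

If $\nabla u(z)\ne0$, take $\nu=\nabla u(z)/|\nabla u(z)|$. The gradients converge locally uniformly, so $u_k,z_k$ satisfy (11) with $\delta=1/k$ for large $k$. If $\nabla u(z)=0$, then condition (ii) of Lemma 4 holds, and Lemma 5 gives (11) for infinitely many $k$. Both cases contradict the choice of $u_k,z_k$.

**Step 4: continuous differentiability in space.** Return to the solution of Step 2. Fix $q_0=(t_0,x_0')\in D$ and $\varepsilon\in(0,\frac14]$. Take $\delta$ and $\nu=(\nu',\nu_n)$ from Step 3 at $z=(q_0,f(q_0))$. By (10), the graph of $f$ over
$$D_\varepsilon=\{(t,x')\in D:\ |t-t_0|<\delta^2/16,\ |x'-x_0'|<\delta/4\}$$
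lies in $Q_\delta(z)$.

By (11) and (∗), any two points $(t,x)$ and $(t,y)$ on this part of the graph satisfy $|(x-y)\cdot\nu|\le\varepsilon|x-y|$. In view of (10),
$$\big|\nu'\cdot(x'-y')+\nu_n\big(f(t,x')-f(t,y')\big)\big|\le2\varepsilon|x'-y'| .$$
Taking $x'-y'$ parallel to $\nu'$ gives $|\nu'|\le|\nu_n|+2\varepsilon$. Since $|\nu'|+|\nu_n|\ge1$, we get $|\nu_n|\ge1/4$. With $a_\varepsilon=-\nu'/\nu_n$ we conclude that
$$|f(t,x')-f(t,y')-a_\varepsilon\cdot(x'-y')|\le8\varepsilon|x'-y'|\qquad\text{for }(t,x'),(t,y')\in D_\varepsilon. \tag{12}$$

In particular $|a_\varepsilon-a_{\varepsilon'}|\le8(\varepsilon+\varepsilon')$, so $a_\varepsilon$ converges as $\varepsilon\to0$. By (12), $f$ is differentiable in $x'$ at $q_0$, and its gradient is this limit. As $q_0$ was arbitrary, $\nabla'f$ exists throughout $D$.

Now (12) gives $|\nabla'f-a_\varepsilon|\le8\varepsilon$ in $D_\varepsilon$, and so
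$$|\nabla'f-\nabla'f(q_0)|\le16\varepsilon\qquad\text{in }D_\varepsilon.$$
Since $\delta$ depends only on $\varepsilon$, $n$ and $M$, this yields the modulus $\omega$. It also yields a uniform modulus for the spatial normals $(-\nabla'f,1)/\sqrt{1+|\nabla'f|^2}$. ∎

## 7. Optimality

We let two travelling waves collide. Take $\lambda_\pm\equiv1$, so that (1) reads $Hu=\operatorname{sgn}u$. It suffices to treat $n=1$, since dummy variables can be added.

Let $\varphi(s)=e^s-1-s$ for $s\ge0$ and $\varphi(s)=0$ for $s\le0$. Then $\varphi\in C^{1,1}_{\rm loc}$ and $\varphi''-\varphi'=\chi_{\{s>0\}}$. For $t\le0$ put
$$u(t,x)=\varphi(t+x)-\varphi(t-x).$$
This function is positive for $x>-t$, negative for $x<t$, and zero in between. It solves $Hu=\operatorname{sgn}u$ for $t<0$.

For $t>0$, let $\psi$ be the solution of the heat equation with initial value $\psi_0(x)=\operatorname{sgn}(x)(e^{|x|}-1)$ given by
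$$\psi(t,x)=\int_0^\infty\big(\Gamma(t,x-y)-\Gamma(t,x+y)\big)(e^y-1)\,dy,$$
and put
$$u(t,x)=u(0,x)+\int_0^t\psi(s,x)\,ds.$$
Both $\psi$ and $u(0,\cdot)$ have the sign of $x$, and hence so does $u$. Moreover, for $t>0$,
$$Hu=u_{xx}(0,x)+(\psi-\psi_0)-\psi=\operatorname{sgn}x=\operatorname{sgn}u.$$

Since $u$ is continuous across $\{t=0\}$, it solves (1) in all of $\mathbb R^2$. The origin is a branch point, and the free boundaries are the graphs of
$$f_\pm(t)=\pm\max(-t,0).$$
Both have a corner at $t=0$. This completes the proof of the theorem. ∎
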